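\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\title{Maximal matroids and closed circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bulavka and Tancer disproved two conjectures of Jackson and Tanigawa on the
  maximality of the hyperconnectivity matroid and of the rigidity matroid. We
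  obtain both results, for the same range of parameters, by one short argument
  that starts from the definitions. In either matroid a complete tripartite
  graph $K_{1,m,m}$ is a closed circuit, and we make it independent by a
  truncation followed by a relaxation.
\end{abstract}

\section{Introduction}

Jackson and Tanigawa~\cite{JT24} proposed that the hyperconnectivity matroid
and the rigidity matroid are the freest matroids in which a certain complete
graph and a certain complete bipartite graph are circuits. Bulavka and
Tancer~\cite{BT26} recently found counterexamples. The purpose of this article
is to give a simpler proof of their result.

\paragraph{Matroids with prescribed circuits.}
We regard a matroid as its family of independent sets, so that matroids on a
finite set $E$ are partially ordered by inclusion. For $\XX \subseteq 2^E$, a
matroid on $E$ is an \emph{$\XX$-matroid} if all members of $\XX$ are among its
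circuits. A sequence $\Seq = (X_1, \dots, X_k)$ of members of $\XX$ is
\emph{proper} if none of its terms is covered by the preceding ones. For
$F \subseteq E$ we write
\[
  \val(F,\Seq) = |F \cup X_1 \cup \dots \cup X_k| - k
  \qquad\text{and}\qquad
  \val_\XX(F) = \min_{\Seq \text{ proper}} \val(F,\Seq).
\]

\paragraph{The two conjectures and their failure.}
In our setting $E$ is the edge set of $K_n$, graphs are identified with their
edge sets, and a graph listed in $\XX$ stands for all its copies in $K_n$. Let
$\HH_n^d$ be the generic $d$-hyperconnectivity matroid of Kalai~\cite{Kal85}
and let $\RR_n^d$ be the generic $d$-rigidity matroid. Both are defined in
Section~\ref{s:properties}. According to~\cite[Conjectures~6.6.a
and~6.3]{JT24}, each of them should be the unique maximal $\XX$-matroid, with
rank function $\val_\XX$, for the family $\XX$ in the corresponding theorem
below.

\begin{theorem}[Bulavka and Tancer~\cite{BT26}]
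\label{t:hyper}
  For $d \geq 3$, $n \geq 2d+2$ and $\XX = \{K_{d+2}, K_{d+1,d+1}\}$, the
  matroid $\HH_n^d$ is not the unique maximal $\XX$-matroid, and its rank
  function differs from $\val_\XX$.
\end{theorem}

\begin{theorem}[Bulavka and Tancer~\cite{BT26}]
\label{t:rigid}
  For $d \geq 5$, $n \geq 2d+4$ and $\XX = \{K_{d+2}, K_{d+2,d+2}\}$, the
  matroid $\RR_n^d$ is not the unique maximal $\XX$-matroid, and its rank
  function differs from $\val_\XX$.
\end{theorem}

\paragraph{Earlier proofs and our approach.}
Put $m = d$ in the first theorem and $m = d+1$ in the second. The witness
in~\cite{BT26} is the graph $K_{1,m,m}$, the cone over $K_{m,m}$. It is
dependent in the conjectured maximum but independent in another $\XX$-matroid,
which is built by intersecting the cofactor matroid with a
$K_{m+1,m+1}$-uniform matroid. That proof uses three kinds of vertex extensions
in the cofactor matroid, a criterion for an intersection to be a matroid, and
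coning theorems for the cofactor, hyperconnectivity and rigidity matroids.

Later, Tyomkyn~\cite[Theorem~1.3]{Tyo26} relaxed a circuit-hyperplane of
$\HH_n^d$ and thereby showed that $\HH_n^d$ is not even maximal when
$n = 8k+d-1$ with $d,k \geq 2$. For these parameters his conclusion is stronger
than Theorem~\ref{t:hyper}, but verifying the circuit-hyperplane takes several
pages of computation, and the result does not concern $\RR_n^d$.

We use the witness of Bulavka and Tancer and, like Tyomkyn, we relax a circuit.
Our observation is that $K_{1,m,m}$ is itself a closed circuit, so it becomes a
circuit-hyperplane after a truncation. It has just one edge fewer than
$K_{m+1,m+1}$, and therefore the prescribed circuits survive the truncation.
Neither the cofactor matroid nor any extension or coning theorem is needed. In
fact, the proof invokes no result from the literature.

\paragraph{Outline.}
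Section~\ref{s:properties} describes the two matroids in a common language and
shows that $K_{1,m,m}$ is a closed circuit. Section~\ref{s:relax} explains how
to relax such a circuit, and Section~\ref{s:counter} deduces
Theorems~\ref{t:hyper} and~\ref{t:rigid}.

\section{Properties of the hyperconnectivity and rigidity matroids}
\label{s:properties}

\paragraph{Stresses.}
Fix $x_1, \dots, x_n \in \R^d$ whose coordinates are algebraically independent
over~$\Q$. Each of our matroids is the row matroid of a matrix with one row for
every edge of $K_n$ and one block of $d$ columns for every vertex. The row of
the edge $ij$, where $i<j$, vanishes outside the blocks $i$ and $j$. In these
two blocks it contains $x_j$ and $-x_i$ in the case of $\HH_n^d$, and
$x_j - x_i$ and $x_i - x_j$ in the case of $\RR_n^d$.

We handle the two cases together by means of the following notation.
\begin{center}
\begin{tabular}{ccccc}
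  $M$ & range of $d$ & $m$ & $p_i \in \R^m$ & $\eps$ \\[2pt] \hline
  \rule{0pt}{13pt}$\HH_n^d$ & $d \geq 3$ & $d$ & $x_i$ & $-1$ \\[2pt]
  $\RR_n^d$ & $d \geq 5$ & $d+1$ & $(x_i,1)$ & $+1$
\end{tabular}
\end{center}
In both theorems we then have $n \geq 2m+2$ and
$\XX = \{K_{d+2}, K_{m+1,m+1}\}$.

A \emph{stress} is a real $n \times n$ matrix $\omega$ such that
\begin{equation}
\label{e:stress}
  \omega^\T = \eps\omega
  \qquad\text{and}\qquad
  \sum_{j=1}^n \omega_{ij}p_j = 0 \quad\text{for every } i.
\end{equation}
Its \emph{support} is the set of edges $ij$ of $K_n$ with $\omega_{ij} \neq 0$.
Numbers $(\omega_{ij})_{i<j}$ are the coefficients of a linear relation among
the rows of the defining matrix exactly when they extend to a stress. The
extension is unique: its diagonal is zero for $\HH_n^d$, and it is given by
$\omega_{ii} = -\sum_{j \neq i}\omega_{ij}$ for $\RR_n^d$. Hence a graph is
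dependent in $M$ if and only if it contains the support of a nonzero stress.

Any $m$ of the vectors $p_i$ are linearly independent. Consequently,
\begin{equation}
\label{e:row}
  \text{a row of a stress with at most $m$ nonzero entries is zero.}
\end{equation}
The column with the same index is then zero as well.

\paragraph{A closed circuit.}
Let $G$ be a copy of $K_{1,m,m}$ in $K_n$ with parts $\{o\}$, $A$ and $B$.

\begin{proposition}
\label{p:closed}
  In both cases of the table, the following statements hold.
  \begin{enumerate}[(a)]
    \item $G$ is dependent in $M$.
    \item $G + e - f$ is independent in $M$ for all $e \in E \setminus G$ and
      $f \in G$.
  \end{enumerate}
\end{proposition}

In other words, $G$ is a circuit and also a closed set of $M$. The linear
algebra behind this is classical. The product of two relations in~(a) and the
quadratic identity in~(b) follow the treatment of bipartite frameworks by
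Bolker and Roth~\cite{BR80}. Whiteley studied the effect of an additional edge
in~\cite{Whi84}, and projection from the apex is his approach to
cones~\cite{Whi83}.

\begin{proof}
  (a) Choose nontrivial linear relations $\sum_j \alpha_j p_j = 0$ and
  $\sum_j \beta_j p_j = 0$, where $\alpha$ vanishes outside $A \cup \{o\}$ and
  $\beta$ vanishes outside $B \cup \{o\}$. They exist because these sets have
  $m+1$ elements, and each of them has $m+1$ nonzero coefficients. Set
  \[
    \omega_{ij} = \alpha_i\beta_j + \eps\beta_i\alpha_j .
  \]
  This matrix satisfies~\eqref{e:stress}, its support lies in $G$, and
  $\omega_{ab} = \alpha_a\beta_b \neq 0$ for $a \in A$ and $b \in B$.

  \smallskip
  (b) Let $\omega$ be a stress with support in $G + e - f$. We have to show
  that $\omega = 0$. The row of a vertex outside $G$ has at most two nonzero
  entries, so this row and the corresponding column vanish by~\eqref{e:row}.
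  After relabeling the vertices, and possibly exchanging $A$ and $B$, we may
  therefore assume that $1,2 \in A$ and that the support lies in
  $G + \{1,2\}$.

  We first show that $\omega$ vanishes on $A \times A$ and on $B \times B$. Let
  $\pi \colon \R^m \to \R^{m-1}$ be a linear map whose kernel is spanned by
  $p_o$, and consider the column vectors $q_i = \pi(p_i)$. Applying $\pi$
  to~\eqref{e:stress} gives $\sum_{j \in A \cup B}\omega_{ij}q_j = 0$ for all
  $i$, and thus also $\sum_{i \in A \cup B}\omega_{ij}q_i = 0$ for all $j$. We
  use the former for $i \in A$ and the latter for $j \in B$, and obtain
  \[
    \sum_{i,j \in A}\omega_{ij}\,q_iq_j^\T
    = -\sum_{i \in A,\, j \in B}\omega_{ij}\,q_iq_j^\T
    = \sum_{i,j \in B}\omega_{ij}\,q_iq_j^\T .
  \]
  By the assumption on the support, this says that
  \begin{equation}
  \label{e:quadratic}
    \omega_{12}\,(q_1q_2^\T + \eps q_2q_1^\T)
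    + \sum_{i \in A}\omega_{ii}\,q_iq_i^\T
    - \sum_{i \in B}\omega_{ii}\,q_iq_i^\T = 0 .
  \end{equation}
  We check that all the coefficients in~\eqref{e:quadratic} are zero. This is
  the only step in which the two cases differ.
  \begin{itemize}
    \item Let $M = \HH_n^d$. Then the diagonal of $\omega$ is zero. As
      $d \geq 3$, the vectors $p_o,p_1,p_2$ are linearly independent, and hence
      so are $q_1,q_2$. Thus $q_1q_2^\T - q_2q_1^\T \neq 0$, which forces
      $\omega_{12} = 0$.

    \item Let $M = \RR_n^d$. Take $\pi(y,t) = y - tx_o$, so that the vectors
      $q_i = x_i - x_o$ for $i \in A \cup B$ have algebraically independent
      coordinates. We claim that the $2d+3$ matrices in~\eqref{e:quadratic} are
      linearly independent. This amounts to the nonvanishing of a minor, which
      is an integer polynomial in those coordinates, so it suffices to exhibit
      one suitable choice of the $q_i$. Two standard basis vectors $q_1,q_2$
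      make $q_1q_2^\T + q_2q_1^\T$, $q_1q_1^\T$ and $q_2q_2^\T$ independent.
      The matrices $qq^\T$ with $q \in \R^d$ span the space of symmetric
      $d \times d$ matrices, whose dimension $\binom{d+1}{2}$ is at least
      $2d+3$ for $d \geq 5$. Hence the other $q_i$ can be chosen one by one,
      with $q_iq_i^\T$ outside the span of the previous matrices.
  \end{itemize}

  So $\omega$ vanishes on $A \times A$ and on $B \times B$, diagonal included.
  The row of a vertex $v \in A \cup B$ can now be nonzero only at the $m+1$
  neighbors of $v$ in $G$. By~\eqref{e:row}, the whole row vanishes as soon as
  one of these entries does. Since $\omega$ is zero on $f$, this applies to an
  endpoint of $f$ in $A \cup B$. It then applies to every vertex in the other
  one of the parts $A$ and $B$, and therefore to every vertex of $A \cup B$.
  The only remaining entry is $\omega_{oo}$, which is zero by~\eqref{e:row}.
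\end{proof}

\section{Relaxing a closed circuit}
\label{s:relax}

The next lemma performs two textbook operations at once, a truncation and the
relaxation of a circuit-hyperplane; see~\cite{Oxl11}. We verify it directly.

\begin{lemma}
\label{l:relax}
  Let $M$ be any matroid on a finite set $E$. Let $C \subsetneq E$ be a
  dependent set such that $C + e - f \in M$ for all $e \in E \setminus C$ and
  $f \in C$. Then
  \[
    N = \{I \in M \colon |I| \leq |C|\} \cup \{C\}
  \]
  is a matroid. Every circuit $X \neq C$ of $M$ with $|X| \leq |C|+1$ is a
  circuit of $N$.
\end{lemma}

\begin{proof}
  By the hypothesis, all proper subsets of $C$ belong to $M$, so $N$ is closed
  under taking subsets. For the augmentation axiom, let $I,J \in N$ with
  $|I| < |J|$. Then $|I| < |C|$ and $I \in M$. If $J \neq C$, we augment $I$
  from $J$ in $M$. If $J = C$ and $I \subseteq C$, we add any element of
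  $C \setminus I$. If $J = C$ and there is $e \in I \setminus C$, we pick
  $f \in C$ and augment $I$ from $C + e - f$ in $M$. The added element is not
  $e$, so it lies in $C$. In each case the augmented set belongs to $N$.

  A circuit $X$ as in the statement does not belong to $N$. Its proper subsets
  do, since they belong to $M$ and have at most $|C|$ elements.
\end{proof}

\section{Counterexamples to the two conjectures}
\label{s:counter}

\begin{proof}[Proof of Theorems~\ref{t:hyper} and~\ref{t:rigid}]
  Let $M$, $\XX = \{K_{d+2}, K_{m+1,m+1}\}$ and $G$ be as in
  Section~\ref{s:properties}. The graph $G$ is $3$-colorable and has only
  $2m+1$ vertices, so it contains no member of $\XX$. Moreover, every member of
  $\XX$ has at most $|G|+1$ edges, because
  \[
    \binom{d+2}{2} \leq (m+1)^2 = |G| + 1 .
  \]

  \noindent{\bf Claim: $M$ is not the unique maximal $\XX$-matroid.}
  Suppose that it is. Then $M$ is an $\XX$-matroid and, the poset being finite,
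  it contains every $\XX$-matroid. By Proposition~\ref{p:closed} and
  Lemma~\ref{l:relax},
  \[
    N = \{I \in M \colon |I| \leq |G|\} \cup \{G\}
  \]
  is an $\XX$-matroid. But $G \in N$ and $G \notin M$, a contradiction.

  \medskip
  \noindent{\bf Claim: $\rk_M \neq \val_\XX$.}
  We argue as in the equality case of~\cite[Lemma~3.3]{CJT22}. Suppose that the
  two functions agree. As $G$ is dependent, some proper sequence $\Seq$ has
  $\val(G,\Seq) < |G|$. This sequence is nonempty, and its first term contains
  an edge $e \notin G$. Thus
  \[
    \rk_M(G+e) = \val_\XX(G+e) \leq \val(G+e,\Seq) = \val(G,\Seq) < |G|,
  \]
  contrary to Proposition~\ref{p:closed}(b).
\end{proof}

Although the proof did not need it, $M$ is known to be an
$\XX$-matroid~\cite{Kal85,BR80}. Hence $N$ is an explicit $\XX$-matroid that
is not contained in $M$, and every maximal $\XX$-matroid containing $N$ differs
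from $M$.

\section{Questions}

\paragraph{Closed circuits in lower dimensions.}
The bounds on $d$ in Proposition~\ref{p:closed} cannot be lowered. The graph
$K_{1,2,2}$ has $8$ edges whereas $\HH_5^2$ has rank $7$, and $K_{1,5,5}$ has
$35$ edges whereas $\RR_{11}^4$ has rank $34$, so part~(b) fails for them. For
$2$-hyperconnectivity, the larger closed circuits of Tyomkyn~\cite{Tyo26} serve
instead. We do not know of an analogue for $4$-rigidity.

\begin{question}
  Does $\RR_n^4$, for some $n$, have a closed circuit with at least $35$ edges
  that is not a copy of $K_{6,6}$?
\end{question}

By Lemma~\ref{l:relax}, such a circuit would show that $\RR_n^4$ is not the
unique maximal $\{K_6, K_{6,6}\}$-matroid.

\end{document}
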